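\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\allowdisplaybreaks

\begin{document}

\title{Wyner's Common Information in Networks: An Exponential Strong Converse for Classical and Quantum Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study distributed source simulation in an arbitrary network. Independent rate-limited sources of randomness are shared by overlapping subsets of terminals, and the target is a joint distribution or a multipartite quantum state. We prove that the exponential strong converse holds for every network and every finite-dimensional target: outside a single-letter rate region, the total variation distance to the target tends to one exponentially fast. The region is therefore the same under the normalized and unnormalized R\'enyi divergences of all orders in $(0,1]$. With one source and two terminals, this settles the open problem of the strong converse for the common information of separable quantum states. With unlimited rates, it is a parallel repetition theorem for network nonlocality: if a network cannot generate one sample of a distribution, then its output has exponentially small overlap with $n$ independent samples. The proof extracts a single-letter model from a bounded number of samples of each source.
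\end{abstract}

\section{Introduction}

What can a group of terminals generate without communicating, when their shared randomness is scattered among overlapping subsets of them? Wyner \cite{Wyner} answered this question for two terminals and one source. Approximating $n$ samples of $\pi_{XY}$ then requires common randomness of rate
\begin{equation}
C_{\mathsf{Wyner}}(X;Y)=\min_{P_{XY}=\pi_{XY},\;X-W-Y}I(XY;W).\label{eq:wyner}
\end{equation}
Yu and Tan \cite{YT} showed that this threshold is sharp. Below it, the total variation (TV) distance to the target tends to one exponentially fast. They deduced that \eqref{eq:wyner} is also the optimal rate under every R\'enyi divergence of order in $(0,1]$. Orders above one behave differently \cite{YTcorr}, and so does exact generation \cite{Yu26}.

Wyner's theorem has been extended in two directions. Kurri, Prabhakaran, and Sarwate \cite{KPS} allowed several independent sources, each available to an arbitrary subset of the terminals, and found the rate region for vanishing TV distance. Hayashi \cite{Hayashi} kept a single source, and proved the analogue of \eqref{eq:wyner} for separable quantum states. To our knowledge, only weak converses were known for these general problems. The quantum strong converse is discussed as an open problem by George, Hsieh, and Chitambar \cite{GHC}.

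With several sources, the question is substantial even when the rates are unlimited. In the \emph{triangle network}, each pair of three terminals shares a source. Many distributions cannot be generated in it at all, including some that entangled sources can produce \cite{Fritz,Renou}. This is the subject of network nonlocality \cite{Tavakoli}. A strong converse asserts that $n$ samples of such a distribution cannot be generated even with small constant overlap, although the terminals may produce all $n$ outputs jointly.

\subsection{Main Contributions}

We prove the exponential strong converse for all networks and all targets, classical or quantum. It follows that one single-letter region is optimal under every TV threshold below one and every R\'enyi order in $(0,1]$. For classical targets we give an explicit exponent.

The usual proofs of multi-terminal strong converses condition on some of the output letters. This is so for Oohama's method \cite{Oohama}, which is used in \cite{YT}, for wringing \cite{Ahlswede}, and for the change of measure method \cite{TW}. In a network, such conditioning destroys the independence of the sources. For example, let $M_1,M_2,M_3$ be fair bits, and let terminal $t\in\bbZ_3$ of the triangle output first $M_t\oplus M_{t+1}$ and then $M_t$. Given that the first outputs are all zero, the second outputs are three copies of one fair bit. The triangle cannot generate this distribution \cite{Fritz}.

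We instead draw $k$ samples of each source, with $k$ independent of $n$, and run the code on every combination of the samples. Choosing one sample of each source at random gives a single-letter model whose sources are exactly independent, whatever the samples are. If the code succeeds with probability $\e^{-o(n)}$, then it also succeeds on all the combinations at once with probability $\e^{-o(n)}$. This forces some such model to nearly satisfy all the rate constraints. Quantum outputs need a further argument, because the successful part of a product state need not be a product state. We measure a random fraction of the letters locally, and use the outcomes to control a joint observable on the remaining letters.

Several ingredients have precedents. Copying the sources is the idea behind the inflation technique \cite{WSF}, and empirical models appear in the proof of its completeness \cite{NW}. Those works concern a single letter and have no rate constraints. Inequality \eqref{eq:box} below is the standard convexity bound for complete partite hypergraphs \cite{Erdos}, and bounds of this kind yield parallel repetition for free games \cite{CCL,HHR}. Sequential local measurements are analyzed through conditional states in \cite{BHLP} and in recent strong converses for the entanglement cost \cite{EC1,EC2}, where common randomness is free. Inferring unmeasured systems from a random sample is familiar from quantum cryptography \cite{BF}.

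\subsection{Notation}

Hilbert spaces are finite-dimensional and logarithms are natural. We identify distributions with diagonal states, and write $[n]=\{1,\ldots,n\}$. The entropy is $H(\tau)=-\tr\tau\log\tau$, and the TV (trace) distance is $|\tau-\rho|=\frac12\|\tau-\rho\|_1$. For an operator $X\ge0$ and $\alpha\in(0,1)$, let
\begin{equation}
D(\tau\|X):=\tr\tau(\log\tau-\log X),\qquad
D_\alpha(\tau\|\rho):=\frac1{\alpha-1}\log\tr\tau^\alpha\rho^{1-\alpha},
\end{equation}
and let $D_1:=D$. Here $D(\tau\|X)=\infty$ unless the support of $X$ contains that of $\tau$. We use freely that $D(\cdot\|X)$ is convex, that $D_\alpha\le D$, and that $D_\alpha$ obeys data processing.

For $R\in[0,\infty]^\ell$ and $S\subseteq[\ell]$, let $R(S):=\sum_{j\in S}R_j$, and let $\calF:=\{S:R(S)<\infty\}$. Thus $\emptyset\in\calF$. A quantity is \emph{exponentially small} if it is at most $c'\e^{-cn}$, with constants $c,c'>0$ that depend neither on $n$ nor on the code.

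\subsection{Problem Formulation}

A \emph{network} has $\ell\ge1$ sources and $r\ge1$ terminals. Terminal $t$ observes the sources in a set $\calS_t\subseteq[\ell]$ and has an output system $A_t$. The target is a state $\rho$ on $A=A_1\otimes\cdots\otimes A_r$, and $d:=\dim A$.

A \emph{synthesis code} of length $n$ and rate $R\in[0,\infty]^\ell$ has two parts. The first consists of independent, finitely valued random variables $M_1,\ldots,M_\ell$, not necessarily uniform, where $M_j$ takes at most $\e^{nR_j}$ values. The second consists of states $\sigma_t(m_{\calS_t})$ on $A_t^{\otimes n}$. These may be mixed, so private randomness is free, and they may be entangled across the $n$ letters. We write
\begin{equation}
\sigma(m):=\bigotimes_{t=1}^r\sigma_t(m_{\calS_t}),\qquad
\sigma_S(m_S):=\bbE[\sigma(M)\mid M_S=m_S],\qquad
\bar\sigma:=\bbE\,\sigma(M).
\end{equation}
The synthesized state $\bar\sigma$ should approximate $\rho^{\otimes n}$.

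Given a criterion, we call $R$ \emph{achievable} if for every $\gamma>0$ some sequence of codes of rate $R+\gamma\mathbf 1$ meets it. The sets of achievable rates are denoted by
\begin{itemize}
\item $\calR_\alpha(\rho)$, for the criterion $D_\alpha(\bar\sigma\|\rho^{\otimes n})\to0$;
\item $\widetilde\calR_\alpha(\rho)$, for the criterion $\frac1nD_\alpha(\bar\sigma\|\rho^{\otimes n})\to0$;
\item $\calR^{\mathsf{TV}}_\varepsilon(\rho)$, for the criterion $\limsup_n|\bar\sigma-\rho^{\otimes n}|\le\varepsilon$.
\end{itemize}

The single-letter counterpart of a code is a \emph{model}. It consists of independent random variables $T,W_1,\ldots,W_\ell$ with values in standard Borel spaces, and of states $\nu_t(T,W_{\calS_t})$ on $A_t$ that depend measurably on their arguments. We write
\begin{equation}
\tau:=\bigotimes_{t=1}^r\nu_t(T,W_{\calS_t}),\qquad
\tau_S:=\bbE[\tau\mid T,W_S],\qquad h_S:=\bbE H(\tau_S).
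\end{equation}
The \emph{common information region} is
\begin{equation}
\calC(\rho):=\big\{R:\text{ some model has }\bbE D(\tau_S\|\rho)\le R(S)\text{ for all }S\subseteq[\ell]\big\}.\label{eq:region}
\end{equation}
The constraint for $S=\emptyset$ says that $\bbE[\tau\mid T]=\rho$ almost surely, so $T$ is a time-sharing variable. The other constraints then read $I(W_S;A|T)\le R(S)$. The region is empty exactly when the network cannot generate one copy of $\rho$.

\section{Main Results}

Our first theorem says that, in every network, the choice of R\'enyi divergence does not affect the region.

\begin{thm}[R\'enyi Common Information Regions]\label{thm:renyi}
For every network, every target $\rho$, and every $\alpha\in(0,1]$,
\begin{equation}
\calR_\alpha(\rho)=\widetilde\calR_\alpha(\rho)=\calC(\rho).
\end{equation}
\end{thm}

As in \cite{YT}, the converse for $\alpha<1$ comes from an exponential strong converse under the TV distance. This is part (iii) of the next theorem, and is our central result.

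\begin{thm}[Common Information Region under the TV Distance]\label{thm:tv}
For every network and every target $\rho$, the following hold.
\begin{enumerate}
\item[(i)] $\calR^{\mathsf{TV}}_\varepsilon(\rho)=\calC(\rho)$ for all $\varepsilon\in[0,1)$.
\item[(ii)] If $R\in\calC(\rho)$ and $\gamma>0$, there are codes of rate $R+\gamma\mathbf 1$ with uniform sources for which $|\bar\sigma-\rho^{\otimes n}|$ and $D(\bar\sigma\|\rho^{\otimes n})$ are exponentially small.
\item[(iii)] If $R\notin\calC(\rho)$, there are $c,c'>0$ such that every code of rate $R$ and of any length $n$ satisfies
\begin{equation}
|\bar\sigma-\rho^{\otimes n}|\ge1-c'\e^{-cn}.\label{eq:sc}
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
The region for $\varepsilon=0$ was found in \cite{KPS} for classical targets, and in \cite{Hayashi} for one source and two terminals. Part (ii) is a soft-covering argument of a known type, which we give in Appendix~\ref{app:ach} for completeness. Part (iii) was proved in \cite{YT} for one source, two terminals, and a classical target.
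\end{rem}

When a single source is seen by all the terminals, $T$ can be absorbed into $W_1$. This gives the quantum strong converse asked for in \cite{GHC}.

\begin{cor}[Quantum Common Information]
Let $\rho$ be a separable state on $A_1\otimes A_2$. Let $C(\rho)$ be the minimum of $I(W;A_1A_2)$ over all decompositions $\rho=\bbE[\nu_1(W)\otimes\nu_2(W)]$. At every rate of common randomness below $C(\rho)$, the trace distance between the synthesized state and $\rho^{\otimes n}$ tends to one exponentially fast.
\end{cor}

At the other extreme, all the rates are infinite. Call a distribution \emph{local} if it equals $\bbE\tau$ for a model with constant $T$. The local distributions form a closed set, by Lemma~\ref{lem:compact} below.

\begin{cor}[Parallel Repetition for Network Nonlocality]\label{cor:rep}
Let $\pi$ be a distribution at TV distance $\delta>0$ from the local distributions of a network. Then every distribution $P$ of $n$ letters synthesized in this network, at any rates, satisfies
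\begin{equation}
|P-\pi^n|\ge1-2^{\ell+1}\exp\Big(-\frac{c\,\delta^{2(\ell+r)}}{\log^{\ell+r-1}(2/\delta)}\,n\Big),
\end{equation}
where $c>0$ depends only on $\ell$, $r$, and $d$.
\end{cor}

The exponential decay also makes the converse stable under a little communication. An \emph{omniscient coordinator} \cite{KPS} observes all the sources and broadcasts a message to the terminals before they produce their outputs.

\begin{cor}[Communication at a Small Rate]\label{cor:comm}
If $R\notin\calC(\rho)$, there is $\delta>0$ such that \eqref{eq:sc} remains true, with other constants, when an omniscient coordinator may broadcast one of $\e^{\delta n}$ messages. In particular, every target that a network cannot generate without communication requires a positive broadcast rate, even with unlimited sources.
\end{cor}

We prove part (iii) of Theorem~\ref{thm:tv} and Corollary~\ref{cor:rep} in Section~\ref{sec:sc}. The remaining converse statements are deduced in Section~\ref{sec:renyi}.

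\section{The Proof of Part (iii) in Theorem \ref{thm:tv}}\label{sec:sc}

We measure how far $R$ lies outside the region by
\begin{equation}
\Delta(R):=\inf_{\text{models}}\ \max_{S\in\calF}\big\{\bbE D(\tau_S\|\rho)-R(S)\big\}\in[0,\infty].\label{eq:Delta}
\end{equation}
The \emph{profile} of a model is the tuple $(\bbE\tau,(h_S)_{S\subseteq[\ell]})$. The following lemma is proved in Appendix~\ref{app:compact}.

\begin{lem}\label{lem:compact}
The set of profiles is compact, and so is the set of local distributions. Moreover, the following hold.
\begin{enumerate}
\item[(i)] $R\notin\calC(\rho)$ if and only if $\Delta(R)>0$.
\item[(ii)] If $\delta<\Delta(R)$, there is $\kappa>0$ such that every model satisfies $\bbE D(\tau_S\|\rho+\kappa I)\ge R(S)+\delta$ for some $S\in\calF$.
\end{enumerate}
\end{lem}

The next lemma replaces the usual single-letterization. In it, $U_t$ is the private randomness of terminal $t$, and $g$ is the probability that the output passes a test.

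\begin{lem}[Sampling the Sources]\label{lem:grid}
Let $V=(M_1,\ldots,M_\ell,U_1,\ldots,U_r)$ have independent components. Let $B$ be a finite set, and for $i\in B$ let
$\theta_i(V)=\bigotimes_t\theta_{t,i}(M_{\calS_t},U_t)$ be a product state on $A$. Suppose that $X\ge0$ and $\delta\in\mathbb R$ are such that every model satisfies
\begin{equation}
\bbE D(\tau_S\|X)\ge R(S)+\delta\quad\text{for some }S\in\calF.\label{eq:hyp}
\end{equation}
Fix $k\ge1$ and put $K:=k^{\ell+r}$. For $S\in\calF$, let $\bbE_S$ denote the expectation over copies $V^1,\ldots,V^k$ of $V$ that share $M_S$ and are otherwise independent. Define the event
\begin{equation}
\calE_S:=\bigg\{\sum_{i\in B}D\Big(\frac1k\sum_{a=1}^k\theta_i(V^a)\Big\|X\Big)\ge|B|\,(R(S)+\delta)\bigg\}.
\end{equation}
Then every measurable function $g$ with values in $[0,1]$ satisfies
\begin{equation}
\big(\bbE g(V)\big)^K\le K\sum_{S\in\calF}\bbE_S\Big[1\{\calE_S\}\prod_{a=1}^kg(V^a)\Big].\label{eq:grid}
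\end{equation}
\end{lem}

\begin{IEEEproof}
Take $k$ independent copies of each component of $V$, indexed by $\bbZ_k$. For $J\in\bbZ_k^{\ell+r}$, let $V_J$ be formed from copy $J_j$ of component $j$, for every $j$. Then
\begin{equation}
\bbE\prod_Jg(V_J)\ge\big(\bbE g(V)\big)^K.\label{eq:box}
\end{equation}
Indeed, let $G_j$ be the product of $g(V_J)$ over those $J$ that vanish after position $j$. Given the copies of all the components other than the $j$th, $G_j$ is a product of $k$ i.i.d.\ variables distributed as $G_{j-1}$. Jensen's inequality gives $\bbE G_j\ge(\bbE G_{j-1})^k$, and \eqref{eq:box} follows by induction.

Let $u_S\in\{0,1\}^{\ell+r}$ vanish exactly at the positions in $S$. We call $(V_{J+au_S})_{a\in\bbZ_k}$ the \emph{$S$-diagonal} through $J$. It has $k$ distinct indices, and its law is that of $(V^1,\ldots,V^k)$ under $\bbE_S$.

We claim that for every realization of the copies, there is $S\in\calF$ such that some $S$-diagonal satisfies $\calE_S$. This is trivial if $B=\emptyset$. Otherwise, fix the realization and consider the following model. The variable $T$ is uniform on $B$, each $W_j$ is uniform on $\bbZ_k$, and
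\begin{equation}
\nu_t(i,w_{\calS_t}):=\frac1k\sum_{a\in\bbZ_k}\theta_{t,i}\big((M_j^{(w_j)})_{j\in\calS_t},U_t^{(a)}\big),
\end{equation}
where the superscripts label the copies. For this model, $\tau_S(i,w_S)$ is the average of $\theta_i(V_J)$ over all $J$ with $J_S=w_S$. This set of indices is invariant under adding $u_S$. By convexity,
\begin{equation}
\bbE D(\tau_S\|X)\le\frac1K\sum_J\frac1{|B|}\sum_{i\in B}D\Big(\frac1k\sum_{a\in\bbZ_k}\theta_i(V_{J+au_S})\Big\|X\Big).
\end{equation}
By \eqref{eq:hyp}, the left side is at least $R(S)+\delta$ for some $S\in\calF$. This proves the claim.

Since $0\le g\le1$, the product in \eqref{eq:box} is at most the product along any one diagonal. A union bound over $S$ and $J$ now gives \eqref{eq:grid}.
\end{IEEEproof}

For classical targets, Lemma~\ref{lem:grid} leads directly to an explicit bound. Define
\begin{equation}
F(R):=\sup_{k\ge1}\frac{k\Delta(R)-d\log(k+1)}{k^{\ell+r}+k}.\label{eq:F}
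\end{equation}
By Lemma~\ref{lem:compact}, $F(R)>0$ exactly when $R\notin\calC(\rho)$.

\begin{thm}\label{thm:classical}
Let the target be a distribution $\pi$. Every distribution $P$ of $n$ letters synthesized at rate $R$ satisfies
\begin{equation}
|P-\pi^n|\ge1-2^{\ell+1}\exp\big(-nF(R)\big).
\end{equation}
\end{thm}

\begin{IEEEproof}
Here $\Delta:=\Delta(R)$ is finite, as a constant model in the support of $\pi$ shows. Fix $k$, and let $\gamma$ be the fraction in \eqref{eq:F}. Consider the set
\begin{equation}
\calG:=\big\{x^n:\ P(x^n|m_S)\le\e^{n(R(S)+\gamma)}\pi^n(x^n)\text{ for all }S\in\calF\text{ and all }m_S\big\}.
\end{equation}
Each pair $(S,m_S)$ excludes a set of $\pi^n$-probability at most $\e^{-n(R(S)+\gamma)}$, and $m_S$ takes at most $\e^{nR(S)}$ values. Hence $\pi^n(\calG)\ge1-2^\ell\e^{-n\gamma}$.

Write the output of terminal $t$ as a function of $(M_{\calS_t},U_t)$. We apply Lemma~\ref{lem:grid} with $B=[n]$, $X=\pi$, and $\delta=\Delta$. Let $\theta_i(V)$ be the point mass at the $i$th output letter, and let $g$ be the indicator that the output lies in $\calG$. The outputs of $V^1,\ldots,V^k$ form a $k\times n$ array, and $\frac1k\sum_a\theta_i(V^a)$ is the type $Q_i$ of its $i$th column.

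Given $M_S$, the rows are independent. An array with all its rows in $\calG$ therefore has probability at most $\e^{nk(R(S)+\gamma)}$ times its probability under $\pi^{nk}$. Under $\pi^{nk}$ the columns are independent, and the method of types gives $\bbE\,\e^{kD(Q_i\|\pi)}\le(k+1)^d$. By Markov's inequality,
\begin{equation}
\bbE_S\Big[1\{\calE_S\}\prod_ag(V^a)\Big]
\le\e^{nk(R(S)+\gamma)}\,(k+1)^{nd}\,\e^{-nk(R(S)+\Delta)}=\e^{-nK\gamma}.
\end{equation}
Thus $P(\calG)\le(2^\ell K)^{1/K}\e^{-n\gamma}\le2^\ell\e^{-n\gamma}$. We conclude by using $|P-\pi^n|\ge\pi^n(\calG)-P(\calG)$ and optimizing over $k$.
\end{IEEEproof}

To obtain Corollary~\ref{cor:rep}, let all the rates be infinite, so that $\calF=\{\emptyset\}$. For each value of $T$, the diagonal part of $\tau_\emptyset$ is a local distribution. Data processing and Pinsker's inequality give $\Delta\ge2\delta^2$. There is an integer $k=O_d(\delta^{-2}\log(2/\delta))$ with $d\log(k+1)\le k\delta^2$. For this $k$ we get $F\ge\delta^2/(2k^{\ell+r-1})$, as required.

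The following theorem treats general targets.

\begin{thm}\label{thm:quantum}
Let $\Delta(R)>0$. For every code of rate $R$ there is an operator $0\le Q\le I$ such that $\tr\bar\sigma Q$ and $\tr\rho^{\otimes n}(I-Q)$ are both exponentially small.
\end{thm}

The proof is given in Appendix~\ref{app:quantum}. There the set $\calG$ becomes a subspace, and $\theta_i$ becomes a state conditioned on local measurement outcomes. Each terminal is conditioned only on its own outcomes, which are part of its private randomness, so the sources remain independent.

Since $|\bar\sigma-\rho^{\otimes n}|\ge\tr(\rho^{\otimes n}-\bar\sigma)Q$, Theorem~\ref{thm:quantum} and Lemma~\ref{lem:compact} prove part (iii) of Theorem~\ref{thm:tv}.

\section{Converse Proof of Theorem \ref{thm:renyi} and Proof of Corollary \ref{cor:comm}}\label{sec:renyi}

Let $R\notin\calC(\rho)$. Since $\Delta(R+\gamma\mathbf 1)\ge\Delta(R)-\ell\gamma$, we have $R+\gamma\mathbf 1\notin\calC(\rho)$ for some $\gamma>0$. So all codes of rate $R+\gamma\mathbf 1$ satisfy \eqref{eq:sc}. Together with part (ii), this proves part (i) of Theorem~\ref{thm:tv}.

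For such a code, take $Q$ from Theorem~\ref{thm:quantum}. For $\alpha\in(0,1)$, data processing under the measurement $\{Q,I-Q\}$ gives
\begin{equation}
\e^{-(1-\alpha)D_\alpha(\bar\sigma\|\rho^{\otimes n})}\le(\tr\bar\sigma Q)^\alpha+\big(\tr\rho^{\otimes n}(I-Q)\big)^{1-\alpha}.
\end{equation}
The right side is exponentially small, so $\liminf_n\frac1nD_\alpha(\bar\sigma\|\rho^{\otimes n})>0$. The same then holds for $\alpha=1$. Hence $\widetilde\calR_\alpha(\rho)\subseteq\calC(\rho)$. Part (ii) of Theorem~\ref{thm:tv} gives $\calC(\rho)\subseteq\calR_\alpha(\rho)\subseteq\widetilde\calR_\alpha(\rho)$, and Theorem~\ref{thm:renyi} follows.

\begin{IEEEproof}[Proof of Corollary~\ref{cor:comm}]
Let $\bar\sigma^{(y)}$ be the output when the terminals always act as though message $y$ had been broadcast. It is the output of an ordinary code of rate $R$, and the actual output satisfies $\bar\sigma\le\sum_y\bar\sigma^{(y)}$. The fidelity $f(\sigma):=\|\sqrt\sigma\sqrt{\rho^{\otimes n}}\|_1$ is monotone and subadditive on positive operators, because $X\mapsto\tr\sqrt X$ is. By the Fuchs--van de Graaf inequalities \cite{Watrous} and \eqref{eq:sc},
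\begin{equation}
1-|\bar\sigma-\rho^{\otimes n}|\le f(\bar\sigma)\le\sum_yf(\bar\sigma^{(y)})\le\e^{\delta n}\sqrt{2c'\e^{-cn}}.
\end{equation}
Any $\delta<c/2$ suffices.
\end{IEEEproof}

\section{Conclusion and Future Work}

We have shown that distributed source simulation has an exponentially sharp threshold in every network of independent classical sources, for classical and quantum targets alike. The insensitivity of Wyner's common information to the R\'enyi order in $(0,1]$ therefore holds in all these networks.

We have not determined the optimal strong converse exponent. The bound \eqref{eq:F} is polynomial in $\Delta(R)$, but its degree grows with the network, and we do not know whether this growth is necessary. Our method also relies on copying the sources, so it does not cover entangled ones. In particular, it does not decide whether a strong converse holds at the regularized entanglement of purification \cite{Terhal}.

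\appendices

\section{Achievability Proof of Theorems \ref{thm:renyi} and \ref{thm:tv}}\label{app:ach}

We split the error into mean-zero terms, one for each set of sources. A decomposition of this kind is used for convex splitting in \cite{CGB}.

Fix a model satisfying the constraints in \eqref{eq:region}. Then $\tau_\emptyset=\rho$ almost surely, and $\bbE D(\tau_S\|\rho)=H(\rho)-h_S\le\log d$. We may therefore replace infinite rates by $\log d$. Let $N_j:=\lfloor\e^{n(R_j+\gamma)}\rfloor$ and $N_S:=\prod_{j\in S}N_j$. For $S\ne\emptyset$ and large $n$,
\begin{equation}
N_S\ge\e^{n(H(\rho)-h_S+\gamma/2)}.\label{eq:NS}
\end{equation}
Draw $T^n$ and codewords $W_j^n(m_j)$, $m_j\in[N_j]$, independently, with i.i.d.\ letters from the model. Let $M_j$ be uniform on $[N_j]$. Terminal $t$ applies $\nu_t$ letter by letter to $T^n$ and the codewords that it observes.

Let $\phi_S:=\bigotimes_i\tau_S(T_i,W_{S,i})$, and let $\mathsf E_j$ denote integration over $W_j^n$. For an operator-valued function $\phi$ of $(T^n,W_S^n)$, put
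\begin{equation}
\Theta_S\phi:=\frac1{N_S}\sum_{m_S}\Big[\prod_{j\in S}(1-\mathsf E_j)\phi\Big]\big(T^n,(W_j^n(m_j))_{j\in S}\big).
\end{equation}
Expanding $\prod_j(\mathsf E_j+(1-\mathsf E_j))\phi_{[\ell]}$ shows that $\bar\sigma-\rho^{\otimes n}=\sum_{S\ne\emptyset}\Theta_S\phi_S$. Moreover,
\begin{equation}
\bbE\|\Theta_S\phi\|_1\le2^\ell\,\bbE\|\phi\|_1,\qquad
\bbE\|\Theta_S\phi\|_2^2\le N_S^{-1}\,\bbE\|\phi\|_2^2.\label{eq:theta}
\end{equation}
The first bound is the triangle inequality. For the second, note that $\prod_{j\in S}(1-\mathsf E_j)$ is an orthogonal projection in $L^2$. Two terms with $m_j\ne m_j'$ are orthogonal, as one sees by integrating over $W_j^n(m_j)$.

Let $\Pi$ project onto the eigenvalues of $\rho^{\otimes n}$ that are at least $\e^{-n(H(\rho)+\gamma/8)}$. Obtain $\phi_S'$ from $\phi_S$ by deleting the eigenvalues above $\e^{-n(h_S-\gamma/8)}$, and put $\psi_S:=\Pi\phi_S'\Pi$. The gentle measurement lemma \cite{Hayashi} and $\bbE\phi_S=\rho^{\otimes n}$ give
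\begin{equation}
\bbE\|\phi_S-\psi_S\|_1\le2\sqrt{\tr\rho^{\otimes n}(I-\Pi)}+\bbE\tr(\phi_S-\phi_S').
\end{equation}
Both terms are exponentially small by the Chernoff bound. In particular, the second is a lower-tail probability for a sum of i.i.d.\ nonnegative variables of mean $h_S$. Next, $\|\psi_S\|_2^2\le\e^{-n(h_S-\gamma/8)}$, and $\Theta_S\psi_S$ has rank at most $\tr\Pi\le\e^{n(H(\rho)+\gamma/8)}$. By \eqref{eq:NS} and \eqref{eq:theta}, $\bbE\|\Theta_S\psi_S\|_1\le\e^{-n\gamma/8}$. Hence $\bbE|\bar\sigma-\rho^{\otimes n}|$ is exponentially small.

Since $\bbE\bar\sigma=\rho^{\otimes n}$, the state $\bar\sigma$ almost surely lies in the support of $\rho^{\otimes n}$. Fix a codebook with this property for which $\beta:=|\bar\sigma-\rho^{\otimes n}|$ is at most its mean. Let $\mu$ be the least positive eigenvalue of $\rho$, and let $H_2$ be the binary entropy function. The Fannes--Audenaert inequality \cite{Watrous} yields
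\begin{equation}
D(\bar\sigma\|\rho^{\otimes n})=H(\rho^{\otimes n})-H(\bar\sigma)+\tr(\rho^{\otimes n}-\bar\sigma)\log\rho^{\otimes n}\le\beta n\log\frac d\mu+H_2(\beta).
\end{equation}
This is also exponentially small.

\section{Proof of Theorem \ref{thm:quantum}}\label{app:quantum}

\subsection{The Constants and the Test}

Fix $\eta>0$ with $8\eta<\Delta(R)$. By Lemma~\ref{lem:compact}, condition \eqref{eq:hyp} holds with $\delta=8\eta$ and $X=\rho+\kappa I$, for some $\kappa>0$. Fix an integer $k\ge1$ and $p\in(0,1)$ such that
\begin{equation}
d^2\log(k+1)\le k\eta,\qquad p\,(R(S)+6\eta)\le\eta\quad\text{for all }S\in\calF.\label{eq:const}
\end{equation}
Let $B\subseteq[n]$ contain each index independently with probability $p$. Put $C:=[n]\setminus B$ and $h:=(1-p)H(\rho)$. A superscript $C$ on a state denotes its marginal on the letters in $C$.

Let $P_B$ project onto the eigenvalues of $\rho^{\otimes C}$ in $[\e^{-n(h+\eta)},\e^{-n(h-\eta)}]$. Let $\calJ_B$ be the span, over all $S\in\calF$ and all $m_S$, of the eigenvectors of $\sigma_S^C(m_S)$ with eigenvalue greater than $\e^{n(R(S)-h+2\eta)}$. Counting these eigenvectors gives $\dim\calJ_B\le2^\ell\e^{n(h-2\eta)}$. Let $\Pi_B$ project onto the intersection of $\calJ_B^\perp$ with the range of $P_B$. The test is
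\begin{equation}
Q:=\bbE_B[I_B\otimes\Pi_B].
\end{equation}

The quantity $\bbE_B\tr\rho^{\otimes C}(I-P_B)$ is the probability that a sum of $n$ bounded i.i.d.\ variables of mean $h$ deviates from $nh$ by more than $n\eta$. It is therefore exponentially small. The projector $P_B-\Pi_B$ has rank at most $\dim\calJ_B$, so $\tr\rho^{\otimes C}(P_B-\Pi_B)\le2^\ell\e^{-n\eta}$. Hence $\tr\rho^{\otimes n}(I-Q)$ is exponentially small.

It remains to bound $\tr\bar\sigma Q$. We use only the following property of the test, valid for all $S\in\calF$ and all $m_S$:
\begin{equation}
\Pi_B\,\sigma_S^C(m_S)\,\Pi_B\le\e^{n(R(S)-h+2\eta)}P_B\le\e^{n(R(S)+3\eta)}\rho^{\otimes C}.\label{eq:flat}
\end{equation}

\subsection{Measuring the Letters in $B$}

For each $t$, fix a measurement $\{E^t_z\}_z$ on $A_t$ with finitely many outcomes, whose elements span the Hermitian operators. For any tuple $z$ of outcomes, $E_z$ denotes the corresponding tensor product.

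Fix $B$, and let each terminal measure its letters in $B$. Given $M$, the outcome strings of different terminals are independent. We can thus realize the string of terminal $t$ as a function of $(M_{\calS_t},U_t)$, with independent uniform variables $U_t$. Let $V=(M,U)$, and let $Z$ collect all the outcomes.

Let $\theta_{t,i}(M_{\calS_t},U_t)$ be the state of letter $i\in B$ of terminal $t$, conditioned on $M_{\calS_t}$ and on that terminal's outcomes at the earlier positions in $B$. Let
\begin{equation}
g(V):=\frac{\tr\sigma(M)(E_Z\otimes\Pi_B)}{\tr\sigma(M)(E_Z\otimes I_C)}\in[0,1].
\end{equation}
The denominator is the conditional probability of the observed outcomes. Hence
\begin{equation}
\bbE\big[g(V)1\{Z=z\}\mid M_S\big]=\tr\sigma_S(M_S)(E_z\otimes\Pi_B).\label{eq:gz}
\end{equation}
In particular, $\bbE g(V)=\tr\bar\sigma(I_B\otimes\Pi_B)$. We apply Lemma~\ref{lem:grid} for each $B$ and then use Jensen's inequality, to get
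\begin{equation}
(\tr\bar\sigma Q)^K\le K\sum_{S\in\calF}\bbE_B\,\bbE_S\Big[1\{\calE_S\}\prod_{a=1}^kg(V^a)\Big].\label{eq:reduce}
\end{equation}
Since $K$ is a constant, it suffices to show that each summand is exponentially small. From now on, fix $S\in\calF$ and put
\begin{equation}
b:=k(R(S)+6\eta),\qquad b':=k(R(S)+4\eta).
\end{equation}

\subsection{An Observable for the Relative Entropy}

We use the universal state of \cite{CKR,HayashiU}. Let $A'$ be a copy of $A$, and let $\omega$ be the marginal on $A^{\otimes k}$ of the maximally mixed state on the symmetric subspace of $(A\otimes A')^{\otimes k}$. This subspace has dimension at most $(k+1)^{d^2}$, and it contains a purification of $\nu^{\otimes k}$ for every state $\nu$ on $A$. Therefore
\begin{equation}
\omega\ge(k+1)^{-d^2}\nu^{\otimes k}\quad\text{for every state }\nu.\label{eq:univ}
\end{equation}
Also, $\omega$ is a linear combination of permutation operators, so it commutes with $X^{\otimes k}$. Define $\Lambda:=\log\omega-\log X^{\otimes k}$. Then
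\begin{equation}
\tr\rho^{\otimes k}\e^\Lambda=\tr\omega\,(\rho X^{-1})^{\otimes k}\le1.\label{eq:mgf}
\end{equation}
Let $\theta^1,\ldots,\theta^k$ be any states on $A$, with average $\bar\theta$. Apply the operator monotonicity of the logarithm to \eqref{eq:univ} with $\nu=(1-s)\bar\theta+sI/d$, and let $s\downarrow0$. By \eqref{eq:const}, this gives
\begin{equation}
\tr\Lambda(\theta^1\otimes\cdots\otimes\theta^k)\ge kD(\bar\theta\|X)-k\eta.\label{eq:mean}
\end{equation}

The products of the measurement operators span the Hermitian operators on $A^{\otimes k}$. So there is a real function $\lambda$ on tuples $\mathbf z$ of $kr$ outcomes such that
\begin{equation}
\sum_{\mathbf z}\lambda(\mathbf z)E_{\mathbf z}=\Lambda.\label{eq:est}
\end{equation}
This function depends neither on $n$ nor on the code.

Let $\mathbf Z_i$ be the tuple of outcomes of $V^1,\ldots,V^k$ at position $i\in B$. The $k$ copies use independent private randomness. Given all their sources and all the earlier outcomes, the $kr$ entries of $\mathbf Z_i$ are therefore independent, and $\lambda(\mathbf Z_i)$ has mean $\tr\Lambda\bigotimes_a\theta_i(V^a)$. On the event $\calE_S$, these conditional means sum to at least $|B|(b+k\eta)$, by \eqref{eq:mean}. By Azuma's inequality, the probability that $\calE_S$ holds while $\sum_{i\in B}\lambda(\mathbf Z_i)<|B|b$ is at most $\e^{-c_1|B|}$, for a constant $c_1>0$.

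Let $\Gamma_B$ be the measurement operator of the event $\sum_{i\in B}\lambda(\mathbf Z_i)\ge|B|b$. It acts on the letters in $B$ of the $k$ copies, and $0\le\Gamma_B\le I$. Let $\Omega:=\bbE[\sigma_S(M_S)^{\otimes k}]$, which does not depend on $B$. The copies are independent given $M_S$, so \eqref{eq:gz} gives
\begin{equation}
\bbE_S\Big[1\{\calE_S\}\prod_ag(V^a)\Big]\le\e^{-c_1|B|}+\tr\Omega\,(\Gamma_B\otimes\Pi_B^{\otimes k}).\label{eq:azuma}
\end{equation}
The first term has mean $(1-p+p\e^{-c_1})^n$, which is exponentially small.

\subsection{From the Measured to the Unmeasured Letters}

Let $\Lambda_i$ denote $\Lambda$ acting on letter $i$ of the $k$ copies. Let $L_B$ project onto the eigenvalues of $\sum_{i\in C}\Lambda_i$ that are at least $nb'$. Abbreviate $\Gamma=\Gamma_B$, $L=L_B$, and $\Pi=\Pi_B^{\otimes k}$. The operator $\Gamma$ commutes with $L$ and $\Pi$, which need not commute with each other. We write $\Gamma\Pi=\Gamma\cdot L\Pi+\Gamma(I-L)\cdot\Pi$ and apply the Cauchy--Schwarz inequality to each term. This gives
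\begin{equation}
\tr\Omega\Gamma\Pi\le\sqrt{\tr\Omega\,\Pi L\Pi}+\sqrt{\tr\Omega\,\Gamma(I-L)}.\label{eq:cs}
\end{equation}

For the first term, take the $k$th tensor power of \eqref{eq:flat} and average over $M_S$. Then use $L\le\e^{-nb'}\bigotimes_{i\in C}\e^{\Lambda_i}$ and \eqref{eq:mgf}. We obtain
\begin{equation}
\tr\Omega\,\Pi L\Pi\le\e^{nk(R(S)+3\eta)}\tr L\,(\rho^{\otimes k})^{\otimes C}\le\e^{nk(R(S)+3\eta)-nb'}=\e^{-nk\eta}.\label{eq:first}
\end{equation}

For the second term we use the randomness of $B$. For $s\ge0$, let
\begin{equation}
Y(s):=\sum_{\mathbf z}\exp\Big(s\,\frac{1-p}p\,(\lambda(\mathbf z)-b)\Big)E_{\mathbf z}.
\end{equation}
Bounding indicators by exponentials gives $\Gamma_B\le Y(s)^{\otimes B}$ and $I-L_B\le\e^{snb'}(\e^{-s\Lambda})^{\otimes C}$. The indices join $B$ independently, so
\begin{equation}
\bbE_B\big[\Gamma_B\otimes(I-L_B)\big]\le G(s)^{\otimes n},\qquad
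G(s):=\e^{sb'}\big(pY(s)+(1-p)\e^{-s\Lambda}\big).
\end{equation}
We have $G(0)=I$. By \eqref{eq:est} and \eqref{eq:const},
\begin{equation}
G'(0)=b'I+(1-p)(\Lambda-bI)-(1-p)\Lambda=(pb-2k\eta)I\le-k\eta I.
\end{equation}
Hence there are constants $s,c_2>0$ with $0\le G(s)\le\e^{-c_2}I$. Since $\Omega$ does not depend on $B$,
\begin{equation}
\bbE_B\sqrt{\tr\Omega\,\Gamma(I-L)}\le\e^{-c_2n/2}.\label{eq:second}
\end{equation}
By \eqref{eq:azuma}, \eqref{eq:cs}, \eqref{eq:first}, and \eqref{eq:second}, every summand in \eqref{eq:reduce} is exponentially small. This proves Theorem~\ref{thm:quantum}.

\section{Proof of Lemma \ref{lem:compact}}\label{app:compact}

We use the Aldous--Hoover theorem \cite[Ch.~7]{Kallenberg} in the following form. Let $(Y_J)_{J\in\mathbb N^\ell}$ be a random array with values in a standard Borel space. Suppose that its law is invariant under separate permutations of the $\ell$ indices. Then it has the law of
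\begin{equation}
\Big(f\big((\xi^I_{J_I})_{I\subseteq[\ell]}\big)\Big)_{J\in\mathbb N^\ell}\label{eq:AH}
\end{equation}
for some measurable $f$, where the variables $\xi^I_{J_I}$ are i.i.d.\ and uniform on $[0,1)$.

\subsection{Compactness}

Given a model, draw $T$ and i.i.d.\ copies $W_j^{(1)},W_j^{(2)},\ldots$ of each $W_j$. Define the array
\begin{equation}
Y_J:=\Big(\nu_t\big(T,(W_j^{(J_j)})_{j\in\calS_t}\big)\Big)_{t\in[r]},
\end{equation}
and let $\tau(Y_J)$ be the tensor product of its $r$ components. The array takes values in a compact metrizable space. Any sequence of models thus has a subsequence along which the laws of the arrays converge weakly. The limit is separately exchangeable, so it has a representation \eqref{eq:AH} with $f=(f_1,\ldots,f_r)$.

If $J$ and $J'$ agree exactly on $\calS_t$, then the $t$th components of $Y_J$ and $Y_{J'}$ are equal. This is a closed condition, so it holds almost surely in the limit. In \eqref{eq:AH}, these two components are i.i.d.\ given the variables with $I\subseteq\calS_t$. Hence $f_t$ is almost surely a function of those variables alone.

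We now build a limit model. Let $T$ and $\zeta_{j,I}$, for $j\in I\subseteq[\ell]$, be i.i.d.\ and uniform on $[0,1)$. Put
\begin{equation}
W_j:=(\zeta_{j,I})_{I\ni j},\qquad\xi^\emptyset:=T,\qquad\xi^I:=\sum_{j\in I}\zeta_{j,I}\bmod1\quad(I\ne\emptyset).
\end{equation}
Given $(T,W_S)$, the variables $\xi^I$ with $I\subseteq S$ are determined, and the others are i.i.d.\ and uniform. Thus $\nu_t:=f_t((\xi^I)_{I\subseteq\calS_t})$ defines a model, and for it $\tau_S=\bbE[\tau\mid(\xi^I)_{I\subseteq S}]$.

It remains to show that the profiles converge to the profile of this model. The means $\bbE\tau$ converge by weak convergence. Fix $S$, and let $J^a$ equal $1$ on $S$ and $a$ off $S$. In every array, including the limit, the states $\tau(Y_{J^a})$, $a\ge1$, are conditionally i.i.d. Their conditional mean is distributed as $\tau_S$ for the corresponding model. The average of the first $k$ of them has mean-square Hilbert--Schmidt distance at most $1/k$ from this mean. Since $H$ is uniformly continuous and bounded,
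\begin{equation}
\Big|\bbE H\Big(\frac1k\sum_{a=1}^k\tau(Y_{J^a})\Big)-h_S\Big|\le\epsilon_k,\label{eq:unif}
\end{equation}
where $\epsilon_k\to0$ depends only on $k$ and $d$. For fixed $k$, the expectation in \eqref{eq:unif} is continuous under weak convergence. Hence $h_S$ converges to its value for the limit model, and the set of profiles is compact.

By the strict concavity of $H$, a profile satisfies $h_\emptyset=H(\bbE\tau)$ exactly when $\tau_\emptyset$ is almost surely constant. In that case $T$ can be fixed without changing $\bbE\tau$. The local distributions are therefore the diagonal means of a closed set of profiles, and so they form a compact set.

\subsection{Proof of Parts (i) and (ii)}

For $\kappa>0$, the quantity
\begin{equation}
\Phi_\kappa:=\max_{S\in\calF}\big\{\bbE D(\tau_S\|\rho+\kappa I)-R(S)\big\}
=\max_{S\in\calF}\big\{-\tr(\bbE\tau)\log(\rho+\kappa I)-h_S-R(S)\big\}
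\end{equation}
is a continuous function of the profile. As $\kappa\downarrow0$, it increases to the objective in \eqref{eq:Delta}. That objective is therefore lower semicontinuous on a compact set, and its infimum is attained. So $\Delta(R)=0$ exactly when $R\in\calC(\rho)$, which is part (i).

If $\delta<\Delta(R)$, the open sets $\{\Phi_\kappa>\delta\}$ increase as $\kappa\downarrow0$ and cover the set of profiles. By compactness, one of them covers it. This is part (ii).

\end{document}
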